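\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\Nm}{Nm}
\title{Zeros of $p$-adic quintic forms without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a computer-free proof of Dumke's theorem that Artin's conjecture
holds for quintic forms over every $p$-adic field whose residue class field
has more than $9$ elements. The deepest result used is Hasse's bound for
plane cubics.
\end{abstract}
\maketitle

\section{Introduction}

Artin conjectured that a form of degree $d$ in more than $d^2$ variables over
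a $p$-adic field $\K$ always has a non-trivial zero. This is true for $d=2$
(Hasse) and $d=3$ (Lewis \cite{Lewis}), false for $d=4$ (Terjanian
\cite{Terjanian}), and true over $\mathbb{Q}_p$ once $p$ is large in terms of
$d$ (Ax and Kochen \cite{AK}).

For $d=5$ the known results depend on the cardinality $q$ of the residue class
field. Leep and Yeomans \cite{LY} treated $q\geq47$ by applying the Weil bound
to plane quintics with three singular points. Heath-Brown \cite{HB} reached
the primes $17\leq q\leq43$ by a computer search through these curves. Dumke
\cite{Dumke} added $q=25,27,32$ in the same way, and $q=11,13,16$ by a
computer search through quintic surfaces. An extension to $q>5$ has been
announced by Beneish and Keyes \cite[\S1.2]{BK}. Our purpose is to prove
Dumke's theorem without using any of these results.

\begin{theorem}\label{main}
Let $\K$ be a $p$-adic field with residue class field $\F_q$, where $q>9$.
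Then every quintic form over $\K$ in $n\geq26$ variables has a non-trivial
zero in $\K^n$.
\end{theorem}

A short minimisation argument reduces this to the following statement. Zeros
and subspaces are always understood to be defined over $\F_q$, and a zero is
non-singular if some partial derivative does not vanish there.

\begin{theorem}\label{finite}
Let $q>9$. A quintic form over $\F_q$ without a non-singular zero vanishes on
a subspace of codimension at most $5$.
\end{theorem}

The idea is to count all zeros of the form, rather than to examine one section
of it. A minimal counterexample has seven variables, and on the line through
any two of its $N$ projective zeros it has one double and one triple root.
This makes the zeros into a tournament. A determinant identity bounds the
out-degrees by $q^2+1$, so that $N\leq 2q^2+3$. On the other hand, the
Chevalley--Warning argument gives $N>2q^2+3$. For $q\geq16$ no enumeration is
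involved. For $q=11,13$ we need to know that no four zeros are coplanar. This
takes two small tables, which are printed in full and can be checked by hand.

The use of lines through two zeros, of maximal subspaces of zeros and of plane
sections of small genus comes from \cite{LY} and \cite{Dumke}. The
minimisation is a lattice version, in the manner of Springer \cite{Springer},
of that of Birch and Lewis \cite{BL} and Laxton and Lewis \cite{LL}. Other
borrowed devices are credited where they occur.

\section{Preliminaries}

We assume throughout that $q>9$. In particular, a vector space over $\F_q$ is
not a union of four proper subspaces. The following facts are classical, see
\cite[Chapter 6]{LN}.

\begin{lemma}[Chevalley--Warning]\label{CW}
Let $P\in\F_q[x_1,\dots,x_n]$.
\begin{enumerate}
\item[(a)] If $\deg P\leq n(q-1)$, the sum of the values of $P$ on $\F_q^n$ is
$(-1)^n$ times the coefficient of $(x_1\cdots x_n)^{q-1}$.
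\item[(b)] If $P$ is a form and $0<\deg P<n$, its number of projective zeros
is $\equiv1\pmod p$.
\item[(c)] If $P$ vanishes on $\F_q^n$, its homogeneous part of highest degree
lies in the ideal $(x_1^q,\dots,x_n^q)$. In particular $P=0$ if it has degree
less than $q$ in each variable.
\end{enumerate}
\end{lemma}

We write $\Nm$ for the norm from $\F_{q^3}$ to $\F_q$.

\begin{lemma}\label{cubic}
A non-zero ternary cubic form $G$ over $\F_q$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $G$ is a constant times the norm of a linear form over $\F_{q^3}$,
and has no non-singular zero.
\item[(b)] The curve $G=0$ is smooth and has at least $q+1-2\sqrt q>5$ points.
\item[(c)] $G$ has at least $q-1$ non-singular projective zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is reducible over $\F_q$, it is a constant times a cube, which gives
(a), or it has a simple linear factor, which gives (c). If $G$ is irreducible
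but not absolutely irreducible we have (a). An absolutely irreducible singular
cubic is parametrised by the lines through its singular point, which gives
(c). For a smooth cubic, (b) is Hasse's bound.
\end{proof}

\begin{lemma}\label{lattice}
Theorem \ref{finite} implies Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $\K$, with uniformiser $\pi$ and
normalised valuation $\nu$. Let $F$ be a quintic form over $\mathcal O$ in $n$
variables with no non-trivial zero. We construct lattices
$\mathcal O^n=L_0\supseteq L_1\supseteq\cdots$ such that
$[L_k:L_{k+1}]\leq q^5$ and $\pi^{-k}F$ has integral coefficients in a basis
of $L_k$. Given $L_k$, the reduction of $\pi^{-k}F$ is a form on
$L_k/\pi L_k$. It has no non-singular zero, since Hensel's Lemma would lift
one to a non-trivial zero of $F$. By Theorem \ref{finite} and Lemma
\ref{CW}(c) it restricts to the zero polynomial on a subspace of codimension
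at most $5$. We take for $L_{k+1}$ the preimage of this subspace.

By compactness there is an integer $c$ with $\nu(F(\bx))\leq5c$ for all
$\bx\in L_0\setminus\pi L_0$. Since $\nu(F(\bx))\geq5j$ on $L_{5j}$, we get
$L_{5j}\subseteq\pi^{j-c}L_0$. Comparing indices gives $n(j-c)\leq25j$ for all
$j\geq c$, and so $n\leq25$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to prove Theorem \ref{finite}. Let $f$ be a counterexample with the
least possible number $n$ of variables, and let $Z$ be its set of zeros. We
first show that $n=7$ and that $Z$ contains no projective line. We then
estimate the number of zeros from above and from below.

Let $A(\bx,\by)$ be the coefficient of $s^3t^2$ in $f(s\bx+t\by)$. It is cubic
in $\bx$ and quadratic in $\by$. All zeros are singular, so for
$\bx,\by\in Z$ we have
\begin{equation}\label{line}
f(s\bx+t\by)=s^2t^2\bigl(A(\bx,\by)s+A(\by,\bx)t\bigr),
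\qquad A(\bx,\by)A(\by,\bx)=0.
\end{equation}
The second equation holds because a simple root would be a non-singular zero.
We call $\bx,\by\in Z$ \emph{joined} if $\langle\bx,\by\rangle\subseteq Z$,
that is, if $A(\bx,\by)=A(\by,\bx)=0$. We write $\bx\to\by$ if
$A(\bx,\by)=0\neq A(\by,\bx)$.

If a hyperplane $\ell=0$ of a subspace $U$ lies in $Z$, then $\ell^2$ divides
$f|_U$, again because all zeros are singular. As $f$ has degree $5$,
\begin{equation}\label{three}
\text{if three distinct hyperplanes of $U$ lie in $Z$, then $U\subseteq Z$.}
\end{equation}
The observations \eqref{line} and \eqref{three} go back to
\cite[Lemmas 5.1 and 5.3]{LY}. For a subspace $V\subseteq Z$ and $\by\in Z$,
let $V(\by)$ be the set of vectors in $V$ joined to $\by$. It is a subspace,
by \eqref{three} applied to $U=\langle\bv,\bv',\by\rangle$ whenever
$\bv,\bv'\in V(\by)$ and $\dim U=3$.

\begin{lemma}\label{triple}
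Let $\bx,\by,\by'\in Z$ with $\bx\to\by$ and $\bx\to\by'$, where $\by,\by'$
are not joined. Then $A(\bx,t\by+u\by')=ctu$ with $c\neq0$.
\end{lemma}

\begin{proof}
Suppose that $c=0$. After interchanging $\by$ and $\by'$ if necessary,
\[
f(s\bx+t\by+u\by')=s^2C(t,u)+stuD(t,u)+et^2u^3,
\]
where $C$ is cubic, $D$ is quadratic and $e\,C(1,0)C(0,1)\neq0$. Substituting
$s=tu/w$ turns this into $(tu/w)^2G$, where
\[
G=C(t,u)+wD(t,u)+euw^2.
\]
Hence all non-singular zeros of $G$ lie on $tuw=0$. One of them is $(0:0:1)$.
There are at most three zeros on $t=0$ and at most one more on $u=0$, and
those on $w=0$ are the roots of $C$. By Lemma \ref{cubic}, the curve $G=0$ is
smooth with $6$ or $7$ points, and $q\in\{11,13\}$. Moreover $C$ has at least
two roots, so it splits over $\F_q$.

At a root of $C$ we have $D=0$, since otherwise $f(s\bx+t\by+u\by')$ would
have a simple root $s$. Smoothness now forces the three roots of $C$ to be
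distinct, so $D$ is the zero form. Thus $G=0$ is an elliptic curve in
Weierstrass form with three rational points of order $2$. Its number of points
is then divisible by $4$, a contradiction.
\end{proof}

\begin{lemma}\label{hyper}
In the situation of Lemma \ref{triple}, let $V\subseteq Z$ be a subspace
containing $\bx$ on which $A(\,\cdot\,,\by)$ and $A(\,\cdot\,,\by')$ vanish.
Then $V(\by)=V(\by')$, and this is a hyperplane of $V$.
\end{lemma}

\begin{proof}
Neither subspace contains $\bx$. It is therefore enough to find, for each
$\bv\in V$, some $\theta\in\F_q$ such that $\bv-\theta\bx$ lies in both.

Put $\bw=t\by+u\by'$ with $t,u\in\F_q^\times$. On $V$ we have
$A(\,\cdot\,,\bw)=tu\,c(\cdot)$ for a fixed cubic form $c$, and $c(\bx)\neq0$
by Lemma \ref{triple}. The ternary cubic
$\tau^{-2}f(\alpha\bx+\beta\bv+\tau\bw)$ has no non-singular zero with
$\tau\neq0$, and has at most three projective zeros with $\tau=0$. By Lemma
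\ref{cubic},
\[
f(\alpha\bx+\beta\bv+\tau\bw)
=\tau^2\,tu\,c(\bx)\Nm(\alpha+\theta\beta+\phi\tau)
\]
for some $\theta,\phi\in\F_{q^3}$. The conjugates of $\theta$ are determined
by $c$, so we may take $\theta$ independent of $t,u$. Put
$\bv^*=\bv-\theta\bx$ and
$\kappa=c(\bx)(\theta^q-\theta)(\theta^{q^2}-\theta)$. At
$(\alpha,\beta)=(-\theta,1)$ the coefficients of $\tau^3$ and $\tau^5$ give
$A(\bw,\bv^*)=tu\kappa\phi$ and $f(\bw)=tu\,c(\bx)\Nm(\phi)$. Hence
\[
c(\bx)\Nm\bigl(A(\bw,\bv^*)\bigr)=\Nm(\kappa)\,t^2u^2f(\bw).
\]
Both sides are forms of degree $9$ in $t,u$. They agree at $q-1>9$ projective
points, hence identically. It follows that $A(\by,\bv^*)=A(\by',\bv^*)=0$.
Since $A(\by,\bx)\neq0$, the first of these is a quadratic equation for
$\theta$ over $\F_q$. As $\theta\in\F_{q^3}$, we get $\theta\in\F_q$, and
$\bv^*$ is joined to both $\by$ and $\by'$.
\end{proof}

\begin{lemma}\label{seven}
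We have $n=7$, and $Z$ contains no projective line.
\end{lemma}

\begin{proof}
Let $m$ be the largest dimension of a subspace in $Z$, and let $\mathcal V$ be
the set of subspaces of dimension $m$ in $Z$. By assumption $n\geq m+6$, and
so $m\geq1$ by Lemma \ref{CW}(b). By the minimality of $n$ we have $n=m+6$,
and every hyperplane contains a member of $\mathcal V$. Suppose that $m\geq2$.

For distinct $V,V'\in\mathcal V$ the polynomial $A(\bv,\bv')A(\bv',\bv)$ on
$V\times V'$ is zero, by \eqref{line} and Lemma \ref{CW}(c). So one of its
factors is zero, and we can orient each pair in such a way that $V\to V'$
implies $A(V,V')=0$.

Suppose that $V\to V'$ and $V\to V''$, where $V'\neq V''$. We claim that
$\dim(V\cap V')=m-1$. Note that $W(\bz)\neq W$ for $W\in\mathcal V$ and
$\bz\in Z\setminus W$, by maximality. Fix $\by'\in V''\setminus(V\cup V')$.
For any $\by\in V'\setminus(V\cup V'(\by'))$ we can choose
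$\bx\in V\setminus(V(\by)\cup V(\by'))$. Lemma \ref{hyper} then shows that
$V(\by')$ is a hyperplane of $V$ whose vectors are all joined to $\by$. These
$\by$ span $V'$. Hence each vector of $V(\by')$ is joined to all of $V'$, and
so lies in $V'$. This proves the claim.

At most three members of $\mathcal V$ have out-degree less than $2$, because
four members have six arrows between them. By the claim, any two of the
remaining members meet in dimension $m-1$. If $V_1,V_2,V_3$ are three of
these, then $V_3\supseteq V_1\cap V_2$. For otherwise
$V_3=(V_3\cap V_1)+(V_3\cap V_2)$ is a third hyperplane of $V_1+V_2$, and
\eqref{three} contradicts the maximality of $m$. As $m\geq2$, the remaining
members thus share a non-zero vector. So there are four non-zero vectors such
that each member of $\mathcal V$ contains one of them. A hyperplane avoiding
all four contains no member of $\mathcal V$, a contradiction.
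\end{proof}

From now on we regard $Z$ as a set of $N\geq1$ points of $\mathbb P^6(\F_q)$.
By \eqref{line} no three are collinear, and any two are connected by exactly
one arrow. For $\bx\in Z$ put $Q_\bx(\by)=A(\bx,\by)$. This is the coefficient
of $s^3$ in $f(s\bx+\by)$, a polynomial of degree at most $3$ in $s$. Hence
$Q_\bx$ is a quadratic form on the six-dimensional space
$\F_q^7/\langle\bx\rangle$.

A plane through $\bx$ contains at most two points $\by\in Z$ with
$\bx\to\by$. Otherwise $Q_\bx$ would vanish on the whole plane, contrary to
Lemma \ref{triple}. Counting arrows, we see that
\begin{equation}\label{five}
\text{a plane contains at most five points of $Z$.}
\end{equation}

We use coordinates $x_0,\dots,x_6$ and put $\M=(x_0^q,\dots,x_6^q)$. This
ideal is stable under the partial derivatives $\partial_i$. Applying Lemma
\ref{CW}(c) to $(1-f^{q-1})R$, we find that
\begin{equation}\label{ideal}
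f^{q-1}R\in\M\quad\text{for every form $R$ vanishing on $Z$.}
\end{equation}
A form is said to \emph{isolate} $\bz\in Z$ if it vanishes on
$Z\setminus\{\bz\}$ but not at $\bz$.

\begin{lemma}\label{isolate}
If $g$ isolates a point $\bz$, then $\deg g\geq q$. If in addition
$\deg g\leq2(q-1)$, then $f^{q-1}g\notin\M$.
\end{lemma}

\begin{proof}
Suppose that $\deg g\leq k(q-1)$ with $k\in\{1,2\}$. Multiplying $g$ by a
power of a linear form we obtain a form $h$ of degree $k(q-1)$ that isolates
$\bz$. The sum of $(1-f^{q-1})h$ over $\F_q^7$ is $(q-1)h(\bz)\neq0$. By Lemma
\ref{CW}(a) the monomial $(x_0\cdots x_6)^{q-1}$ occurs in $f^{q-1}h$. Thus
$k=2$ and $f^{q-1}h\notin\M$.
\end{proof}

The next lemma is the main step. The determinant in its proof is that of
Wiebe's lemma \cite{Wiebe}. Working with $f^{q-1}$ modulo $\M$ is familiar
from Fedder's criterion \cite{Fedder}, and such congruences are differentiated
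in \cite{BS}, for example.

\begin{lemma}\label{degenerate}
For each $\bz\in Z$ the form $Q_\bz$ can be written in five variables.
\end{lemma}

\begin{proof}
Take $\bz=(1,0,\dots,0)$, let all indices run from $1$ to $6$, and write
$f_i=\partial_if$. The polar form of $Q_\bz$ has matrix
$H=(\partial_jf_i(\bz))$. It suffices to show that $\det H=0$, since the
kernel of $H$ then contains a non-trivial zero of $Q_\bz$. (For even $q$ the
matrix $H$ is alternating, so its kernel has dimension at least $2$, and
$Q_\bz$ is the square of a linear form there.)

Suppose that $\det H\neq0$. Write $f=\sum_ju_jx_j$ and $f_i=\sum_ja_{ij}x_j$
with quartic forms $u_j$ and cubic forms $a_{ij}$. At $\bz$ we have
\begin{equation}\label{atz}
u_j=0,\qquad a_{ij}=H_{ij}=\partial_iu_j+\partial_ju_i.
\end{equation}
At any other point of $Z$ the matrix $a=(a_{ij})$ annihilates
$(x_1,\dots,x_6)\neq0$. Hence $\Delta=\det a$, a form of degree $18$, isolates
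$\bz$. For $q\geq19$ this already contradicts Lemma \ref{isolate}.

Let $q=16$. The form $P=\partial_i\partial_j\partial_k(ff_l)$ has degree $6$,
and $P(\bz)=H_{ij}H_{kl}+H_{ik}H_{jl}+H_{il}H_{jk}$. Expanding the Pfaffian of
$H$ shows that this is non-zero for some $i,j,k,l$. Then $P\Delta$ isolates
$\bz$ and has degree $24\leq2(q-1)$. But $f^{q-2}$ is a square, so
$f^{q-2}P=\partial_i\partial_j\partial_k(f^{q-1}f_l)\in\M$ by \eqref{ideal}.
This contradicts Lemma \ref{isolate}.

Finally let $q$ be odd. Let $R_i$ be the determinant obtained from $a$ by
replacing row $i$ with $(u_1,\dots,u_6)$, and put $E=\sum_i\partial_iR_i$.
Cramer's rule gives
\begin{equation}\label{cramer}
\sum_iR_if_i=\Delta f.
\end{equation}
By \eqref{atz} and the symmetry of $H$ we have $R_i(\bz)=0$ and
\[
E(\bz)=\sum_{i,j}(\operatorname{adj}H)_{ji}\,\partial_iu_j(\bz)
=\tfrac12\operatorname{tr}(H\operatorname{adj}H)=3\Delta(\bz).
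\]
Now let $\by\neq\bz$ be a point of $Z$, and choose $k$ with $x_k(\by)\neq0$.
In the determinant $R_i$, multiply column $k$ by $x_k$, add $x_j$ times column
$j$ for each $j\neq k$, and expand along the new column. This gives
\[
x_kR_i=fM_i+\sum_{l\neq i}f_lM_{il}
\]
with cofactors $M_i$ and $M_{il}$. Here $M_{il}$ is the determinant $R_i$ with
row $l$ replaced by the $k$th unit vector, so $M_{li}=-M_{il}$. Since $f$ and
its first derivatives vanish at $\by$, we obtain $R_i(\by)=0$. On
differentiating we then find that $x_kE=\sum_{i\neq l}(\partial_if_l)M_{il}=0$
at $\by$.

Thus every $R_i$ vanishes on $Z$, while $E-\Delta$ isolates $\bz$ and has
degree $18\leq2(q-1)$. By \eqref{cramer} and \eqref{ideal},
\[
f^{q-1}(E-\Delta)=\sum_i\partial_i(f^{q-1}R_i)\in\M,
\]
which again contradicts Lemma \ref{isolate}.
\end{proof}

\begin{corollary}\label{upper}
We have $N\leq2q^2+3$.
\end{corollary}

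\begin{proof}
There are $N(N-1)/2$ arrows, so it suffices to show that at most $q^2+1$ start
at a given point $\bx$. This is the usual bound for partial ovoids of a
quadric in $\mathbb P^4$. Regard $Q=Q_\bx$ as a form on a five-dimensional
quotient space, with polar form $B$. By Lemma \ref{triple}, the heads of the
arrows give vectors $\by_0,\dots,\by_r$ with $Q(\by_i)=0$ and
$B(\by_i,\by_j)\neq0$ for $i\neq j$. We may assume that $r\geq1$ and that
$B(\by_0,\by_i)=1$ for $i\geq1$.

A complement of $\langle\by_0\rangle$ in the hyperplane $B(\by_0,\cdot)=0$ has
dimension $3$, so it contains a non-trivial zero $\bw$ of $Q$. Then $Q$
vanishes on $W=\langle\by_0,\bw\rangle$. The affine hyperplane
$B(\by_0,\cdot)=1$ consists of $q^2$ cosets of $W$. Each contains at most one
$\by_i$, since $Q(\by_i-\by_j)\neq0$ for $i\neq j$. Hence $r\leq q^2$.
\end{proof}

We turn to the lower bound. The second half of its proof is a power moment
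argument of the kind used for linear codes \cite{Pless}.

\begin{lemma}\label{lower}
Suppose that $q\geq16$, or that $q\in\{11,13\}$ and no four points of $Z$ are
coplanar. Then $N>2q^2+3$.
\end{lemma}

\begin{proof}
Let $q\geq16$ and put $k=\lfloor(q-4)/2\rfloor$. For $T\subseteq Z$ with
$|T|\geq2$, consider the sets $\{\by\in T:Q_\bx(\by)\neq0\}$, where
$\bx\in T$. Their sizes add up to $|T|(|T|-1)/2$ and at most one is empty. So
one of them is non-empty and has at most $|T|/2$ elements. If $N<10\cdot2^k$,
repeated halving yields a product of at most $k$ quadratic forms which is
non-zero at some $\bz\in Z$ and at no more than eight other points of $Z$.

We remove those other points with linear factors that do not vanish at $\bz$.
One factor can remove any two points. As long as five or more other points
remain, one factor can remove three, by \eqref{five}. So three factors
suffice, and we have isolated $\bz$ in degree at most $2k+3\leq q-1$. This
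contradicts Lemma \ref{isolate}. Hence $N\geq10\cdot2^k$. This bound exceeds
$2q^2+3$ for $q=16,17$, and therefore for all larger $q$, since it doubles
whenever $q$ increases by $2$.

Now let $q\in\{11,13\}$. For a linear form $\ell$, possibly zero, let
$X(\ell)$ be the number of points of $Z$ at which it vanishes. As $q$ is
prime, Lemma \ref{CW}(b) gives $X(\ell)\equiv N\equiv1\pmod q$. Choose
$\ell,\ell'$ independently and uniformly at random, and put
$S=X(\ell)-X(\ell')$. Then $S$ is a sum of $N$ variables with values in
$\{0,\pm1\}$, mean $0$ and variance $\rho=2(q-1)/q^2$. Any four of them are
independent, because any four points of $Z$ are linearly independent. Hence
\[
\mathbb E(S^2)=N\rho,\qquad \mathbb E(S^4)=N\rho+3N(N-1)\rho^2.
\]
Since $q$ divides $S$ we have $S^4\geq q^2S^2$, and therefore
\[
N-1\geq\frac{q^2(q+1)}6\geq2q^2.
\]
The first inequality is strict, because $S>q$ when $\ell=0$ and $X(\ell')$ is
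at most its mean $N/q$. As $N\equiv1\pmod q$, we get $N\geq2q^2+q+1$.
\end{proof}

Corollary \ref{upper} and Lemma \ref{lower} settle all $q\geq16$. The two
remaining fields are covered by our last lemma.

\begin{lemma}\label{four}
If $q\in\{11,13\}$, then no four points of $Z$ are coplanar.
\end{lemma}

\begin{proof}
Suppose that $\bz_1,\dots,\bz_4$ are coplanar. Within a plane all out-degrees
are at most $2$, so among these points they are $(2,2,2,0)$ or $(2,2,1,1)$.
After renumbering, the arrows are accordingly
\begin{align*}
\text{(I)}\quad&1\to3,\quad3\to2,\quad2\to1,\quad1\to4,\quad2\to4,\quad3\to4;\\
\text{(II)}\quad&1\to2,\quad2\to3,\quad3\to4,\quad4\to1,\quad1\to3,\quad2\to4.
\end{align*}
Choose coordinates on the plane in which $\bz_1,\bz_2,\bz_3$ are the unit
vectors and $\bz_4=(1,1,1)$. The six lines $\bz_i\bz_j$ form three pairs,
given by
\[
U_1=x_1(x_2-x_3),\qquad U_2=x_2(x_3-x_1),\qquad U_3=x_3(x_1-x_2).
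\]
Let $\mathbf d_i$ be the point where the two lines of $U_i$ meet, and let
$\ell_i=0$ be the line through the tails of their two arrows.

By \eqref{line}, on each of the six lines $f$ vanishes to order three at the
tail of the arrow and to order two at the head. A ternary quintic vanishing to
at least these orders is determined by its values at
$\mathbf d_1,\mathbf d_2,\mathbf d_3$, for if these values are zero it
vanishes on all six lines. The quintic $\ell_iU_1U_2U_3/U_i$ is of this kind,
and it is non-zero at $\mathbf d_j$ exactly when $j=i$. Therefore
$f/(U_1U_2U_3)$ equals
\[
\text{(I)}\quad\frac{ax_1}{U_3}+\frac{bx_2}{U_1}+\frac{cx_3}{U_2}
\qquad\text{or}\qquad
\text{(II)}\quad\frac{ax_2}{U_3}+\frac{b(x_3-x_1)}{U_1}+\frac{cx_3}{U_2},
\]
where $abc\neq0$ because $\mathbf d_i\notin Z$.

\smallskip
\emph{Case} (II). We scale $f$ so that $c=1$. At the point
$\bigl(r^{-1},(r-t)^{-1},(r-1)^{-1}\bigr)$, where $t\neq0,1$ and
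$r\neq0,1,t$, the expression (II) equals $\Phi(r)/(t(1-t))$ with
\[
\Phi(r)=a(t-1)r(r-1)+t(t-r)\bigl(b+(t-1)r\bigr).
\]
Since $\Phi(0)\Phi(t)\neq0$, any simple root $r\neq1$ gives a non-singular
zero of $f$. If $a+b\neq1$, such a root is provided by
\begin{align*}
t&=a,&r&=\frac{ab}{b-(a-1)^2},&&\text{unless $a=1$ or $b=(a-1)^2$},\\
t&=1-b,&r&=\frac{(1-b)^2}{1-a-b},&&\text{unless $b=1$ or $a=b-b^2$}.
\end{align*}
Both choices fail only if $(a,b)$ is $(1,1)$ or $(2,1)$, or if $a=1$ and
$b^2-b+1=0$, or if $a=b-b^2$ and $b^3-b^2+2b-1=0$. Table \ref{tabII} lists
these pairs together with those having $a+b=1$. For each it gives a value of
$t$ and two distinct roots $r,r'$ of $\Phi$. So (II) is impossible.

\begin{table}[ht]
\caption{The remaining forms of shape (II).}\label{tabII}
\small
$\begin{array}{cc|ccccccccccccccc}
q=11&a&10&9&8&7&6&5&4&3&2&1&2&10\\
&b&2&3&4&5&6&7&8&9&10&1&1&4\\
&t&2&2&5&10&10&9&3&9&9&3&8&2\\
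&r&7&5&3&3&4&2&8&5&6&8&2&4\\
&r'&8&6&4&7&5&3&10&7&8&9&5&6\\ \hline
q=13&a&12&11&10&9&8&7&6&5&4&3&2&1&2&1&1\\
&b&2&3&4&5&6&7&8&9&10&11&12&1&1&4&10\\
&t&11&2&12&12&5&12&8&3&11&5&12&2&8&4&11\\
&r&2&4&4&5&4&6&5&9&7&10&3&6&5&10&2\\
&r'&3&9&10&11&8&9&12&12&10&12&8&8&7&12&5
\end{array}$
\end{table}

\smallskip
\emph{Case} (I). Among five coplanar zeros every out-degree would be $2$, and
so any four of them would be of type (II). Hence it suffices to find one more
zero in the plane. For distinct $\xi,\eta,\zeta\in\F_q^\times$, the point
$(\xi^{-1},\eta^{-1},\zeta^{-1})$ is such a zero if
\begin{equation}\label{cyclic}
\frac a{\xi(\eta-\xi)}+\frac b{\eta(\zeta-\eta)}+\frac c{\zeta(\xi-\zeta)}=0.
\end{equation}
We encode $(a:b:c)$ by the word formed from the logarithms of $b/a$, $c/b$,
$a/c$ to the primitive root $2$. Its three digits are residues modulo $q-1$
with sum zero; we write A for $10$ and B for $11$. The solubility of
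\eqref{cyclic} is unaffected by rotating the word. Up to rotation there are
$(100+2)/3=34$ words for $q=11$ and $(144+6)/3=50$ words for $q=13$. The
triples with $a+b+c=0$ correspond to the rotations of
\[
064,\ 127,\ 389\quad(q=11),\qquad
075,\ 192,\ \mathrm{3BA},\ 444,\ 888\quad(q=13).
\]
Let $\omega$ be the word of the three denominators in \eqref{cyclic}. Then
\eqref{cyclic} holds precisely when the word of $(a:b:c)$ is the digitwise sum
of $\omega$ and one of these rotations. For instance, if $q=11$ and
$(\xi,\eta,\zeta)=(1,4,7)$, the denominators are $3,1,2$ and $\omega=217$.
Since $217+893=000$, this deals with $a=b=c$. Table \ref{tabI} accounts in
this way for all $34$, respectively $50$, words. So (I) is impossible as well.
\end{proof}

\begin{table}[ht]
\caption{Solutions of \eqref{cyclic}.}\label{tabI}
\small
\begin{tabular}{c|c|c|l}
$q$&$(\xi,\eta,\zeta)$&$\omega$&new words obtained, up to rotation\\ \hline
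11&$(1,4,7)$&217&000 127 136 145 299 334 488 578 596\\
&$(1,8,2)$&091&037 055 118 163 226 497\\
&$(1,5,2)$&596&082 244 389 587 677\\
&$(1,2,5)$&929&019 046 253 398 569\\
&$(1,2,7)$&569&073 091 235 668\\
&$(1,2,4)$&235&028 064 479\\
&$(1,2,10)$&424&154 172\\ \hline
13&$(1,4,11)$&9A5&02A 066 093 129 147 156 2BB 354 77A 888 5A9\\
&$(1,2,9)$&057&000 138 255 264 345 3AB 49B 6A8 789\\
&$(1,3,2)$&996&057 084 11A 3BA 4B9 68A 6B7 798\\
&$(1,4,12)$&129&174 192 246 336 4AA 58B 59A\\
&$(1,2,11)$&921&01B 048 075 165 228 699\\
&$(1,8,11)$&840&039 237 67B\\
&$(1,12,2)$&390&0A2 0B1 273\\
&$(1,3,9)$&888&183 444\\
&$(1,2,6)$&354&5B8
\end{tabular}
\end{table}

Corollary \ref{upper} now contradicts Lemma \ref{lower} for every $q>9$. This
proves Theorem \ref{finite}, and Theorem \ref{main} follows by Lemma
\ref{lattice}.

The hypothesis $q>9$ is used in full in each of Lemmas \ref{triple},
\ref{hyper}, \ref{degenerate} and \ref{lower}. Longer tables alone would
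therefore not extend this argument to smaller residue class fields.

\end{document}
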